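# Spurious blow-up and long-time error analysis of the length-preserving, energy-dissipative projection scheme for the Landau–Lifshitz–Gilbert equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The semi-implicit projection scheme for the Landau–Lifshitz–Gilbert (LLG) equation preserves unit length, dissipates the original energy, and converges optimally on bounded time intervals. We determine what it does beyond such intervals, and prove that it creates singularities which the equation does not have. First, on every mesh with nonnegative weights and for every time step, almost every numerical solution tends to a constant. Second, on the periodic square grid, a resolved field of degree $k\ge1$ whose energy lies $h^2/\lambda^2$ below the topological bound $4\pi k$, with $\lambda$ small, develops a gradient of order $1/h$ within time $C\lambda^2h^{-2}(\lambda^2|\log\lambda|+\Delta t)$. Third, near holomorphic maps, which are stationary energy minimizers, we prove an error estimate on the time scale $h^{-2}$. The numerical solution follows an explicit finite-dimensional flow, and $h^2$ times its blow-up time converges to the lifespan of that flow. This lifespan is finite on an open set of full measure. The main tool is a lower bound for the discrete residual below the topological bound, valid for any configuration of bubbles.

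## 1. Introduction

Skyrmions and other topological textures in ferromagnets are commonly computed by integrating the LLG equation over long times. We consider the exchange model

$$m_t=-\beta\, m\times\Delta m-\gamma\, m\times(m\times\Delta m),\qquad |m|=1,\tag{1.1}$$

with $\gamma>0$ and $\beta\in\mathbb R$, on the torus $\Omega=\mathbb R^2/\mathbb Z^2$. Smooth solutions keep unit length, dissipate $E(m)=\frac12\int|\nabla m|^2$, and conserve the degree $Q(m)=\frac1{4\pi}\int m\cdot(\partial_1m\times\partial_2m)$. Energy and degree are linked by the identity [6]

$$E(u)=4\pi Q(u)+\frac12\int_\Omega|\psi(u)|^2,\qquad \psi(u)=\partial_1u+u\times\partial_2u.\tag{1.2}$$

Maps with $\psi(u)=0$ are called holomorphic. They minimize the energy in their homotopy class and are stationary solutions of (1.1).

Much effort has gone into schemes that retain the first two properties, among them the tangent plane scheme [2] and the midpoint scheme [5]. Du, Liu and Yang [11] proposed a semi-implicit projection method, whose fully discrete form is

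$$\frac{\tilde m^{n+1}-m^n}{\Delta t}=-\beta\, m^n\times\Delta_h\tilde m^{n+1}-\gamma\, m^n\times(m^n\times\Delta_h\tilde m^{n+1}),\qquad m^{n+1}=\frac{\tilde m^{n+1}}{|\tilde m^{n+1}|}.\tag{1.3}$$

Li, Li, Wang and Yang [16] proved that (1.3) dissipates the discrete energy unconditionally and has error $O(\Delta t+h^2)$ under step-size conditions. Huang et al. [13] treated mass-lumped finite elements, and Cai and Yang [8] removed the step-size conditions for $\beta=0$. These estimates concern a fixed smooth solution on a fixed time interval. They do not cover two of the main uses of such schemes: relaxation to solitons and the simulation of singularities.

The second use has a long history. Bartels, Ko and Prohl [4] observed discrete gradients of order $1/h$ arising from smooth data, and their experiment has become a standard test, repeated in [16]. Dörfler and Karch [10] recently found that this blow-up disappears under adaptive refinement, and suggested that it is an artifact. In physics, the collapse of solitons on a lattice has been studied by simulation and by formal calculation with a one-parameter ansatz [7, 9, 23]. To our knowledge, there has been no proof that a convergent structure-preserving scheme blows up where the equation does not, and no rigorous description of when this happens.

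Our contributions are as follows.

- **Generic loss of topology (Theorem 3.2).** On any connected mesh with nonnegative weights, and for any $\Delta t$, almost every solution of (1.3) converges to a constant. Nonnegativity is exactly the condition under which the projection step never increases the energy.
- **A blow-up criterion (Theorem 4.2).** If a resolved field of degree $k$ has energy at most $4\pi k-h^2/\lambda^2$ with $\lambda$ small, the scheme blows up within time $C\lambda^2h^{-2}(\lambda^2|\log\lambda|+\Delta t)$. There is no step-size condition. In particular, exact stationary solutions with cores of width $h^\theta$, $\frac12<\theta<1$, blow up numerically in a time that tends to zero (Corollary 4.3).
- **The exact blow-up time (Theorem 5.3).** Near holomorphic maps of any degree $k\ge2$, the numerical solution follows, in the slow time $s=h^2t$, a flow that increases $\int|\nabla U|^4$. The blow-up time is $(S+o(1))h^{-2}$, where $S$ is the lifespan of that flow, and $S<\infty$ generically.

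The main difficulty is to follow the solution from scale one down to the mesh scale. The driving force is the $O(h^2)$ truncation error, while the solution may contain several bubbles of very different sizes. We avoid a bubble ansatz. Instead, we combine a div–curl system with two dilation identities and show that the truncation error can never be balanced.

Several ideas come from earlier work. The instability computation in Section 3 is due to Markdahl, Thunberg and Gonçalves [18]; see [21] for a discrete-time consensus version. Our weak-$L^2$ bound for $\psi$ is modelled on Topping's [22]. Dilations were used against other perturbations of the Dirichlet energy in [12, 14], and gradient lower bounds near a single bubble appear in [17]. Slow motion along the holomorphic maps of a torus was studied for wave maps by Speight [19, 20].

Section 2 collects preliminaries. Section 3 treats the limit $n\to\infty$ on a fixed mesh. Section 4 proves the blow-up criterion, Section 5 proves the long-time error estimate, and Section 6 concludes.

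## 2. Some preliminaries

Positive constants $C,c$ may change from line to line. Except in Section 3, they are independent of $h$ and $\Delta t$. Let $h=1/N$ and $t^n=n\Delta t$, and let $D_l^\pm$ be the forward and backward difference quotients on the periodic grid. Set

$$\nabla_h=(D_1^+,D_2^+),\qquad \operatorname{div}_hg=D_1^-g_1+D_2^-g_2,\qquad \Delta_h=\operatorname{div}_h\nabla_h .$$

We use the inner product $\langle f,g\rangle=h^2\sum f\cdot g$, the corresponding norms $\|\cdot\|_p$, and the energy $E_h(m)=\frac12\|\nabla_hm\|_2^2$. We put $\|\nabla_hm\|_\infty=\max_l\|D_l^+m\|_\infty$. Smooth functions are identified with their grid values, and $P_m\xi=\xi-(m\cdot\xi)m$. If $|m|=1$, then

$$\tau_h(m):=P_m\Delta_hm=\Delta_hm+\Lambda m,\qquad \Lambda=\tfrac12\sum_l\big(|D_l^+m|^2+|D_l^-m|^2\big).\tag{2.1}$$

For any $f$, one has $f\times\Delta_hf=\operatorname{div}_h(f\times\nabla_hf)$.

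The norms $H_h^\nu$ are defined by the discrete Fourier series. For $0<\nu<1$ we use the standard inequalities

$$\begin{gathered}\|f\|_{2/(1-\nu)}\le C\|f\|_{H_h^\nu},\qquad \|f\|_{H_h^{\nu-1}}\le C\|f\|_{2/(2-\nu)},\\ \|f\|_\infty\le C\|f\|_{H_h^{1+\nu}},\qquad \|f\|_\infty+\|f\|_{H_h^1}\le Ch^{-\nu}\|f\|_{H_h^{1-\nu}}.\end{gathered}\tag{2.2}$$

On a square torus of any size, Poisson summation gives, for smooth $F$,

$$\Big|h^2\sum F-\int F\Big|\le C_ph^p\|\nabla^pF\|_{L^1},\qquad p\ge3.\tag{2.3}$$

A unit grid field is **$\varepsilon$-resolved** if $h\|\nabla_hm\|_\infty\le\varepsilon$. Let $I_h$ be piecewise linear interpolation on the triangles obtained by cutting each cell along a diagonal. For small $\varepsilon$, define $Q(m)$ as the degree of $I_hm/|I_hm|$. The **discrete blow-up time** of a solution of (1.3) is

$$T_h^\varepsilon=\min\{t^n:\ \|\nabla_hm^n\|_\infty>\varepsilon/h\}\in[0,\infty].$$

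Since $\|\nabla_hm\|_\infty\le2/h$ always, this is the largest possible order of growth.

**Lemma 2.1.** *Let $\varepsilon$ be small and let $m,m'$ be $\varepsilon$-resolved.*

*(i) If $Q(m)=k\geq1$, then $4\pi k-E_h(m)\le Ckh^2\|\nabla_hm\|_\infty^2$.*

*(ii) If $m\cdot m'>0$ at every node, then $Q(m)=Q(m')$.*

*Proof.* We have $E(I_hm)=E_h(m)$ and $|I_hm|^2\ge1-Ch^2\|\nabla_hm\|_\infty^2$. Applying (1.2) to $I_hm/|I_hm|$ gives (i). In (ii), the two normalized interpolants are nowhere antipodal, so they are homotopic. ∎

For $k\ge2$, let $\mathcal M_k$ be the set of holomorphic maps $\Omega\to S^2$ of degree $k$, that is, the elliptic functions of order $k$. It is a complex manifold of dimension $2k$ (see [19, 20]). Its tangent space $T_U\mathcal M_k$ consists of the fields $V\perp U$ with

$$P_U\partial_2V=U\times\partial_1V,\tag{2.4}$$

and is invariant under $V\mapsto U\times V$. We give $\mathcal M_k$ the $L^2$ metric. By (1.2), the second variation of $E$ at $U$ is

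$$\int|\nabla V|^2-|\nabla U|^2|V|^2=\int|P_U\partial_1V+U\times\partial_2V|^2,\qquad V\perp U.\tag{2.5}$$

It is nonnegative, and its kernel is $T_U\mathcal M_k$. Define the real analytic function

$$W(U)=\frac1{32}\int_\Omega|\nabla U|^4,\qquad U\in\mathcal M_k .$$

**Lemma 2.2.** *(i) For $U\in\mathcal M_k$,*

$$|E_h(U)-4\pi k+h^2W(U)|\le Ch^4\sum_{j=0}^4\|\nabla^{1+j}U\|_{L^2}\|\nabla^{5-j}U\|_{L^2}.$$

*Also, $\langle\Delta_hU,V\rangle=h^2\,dW(U)V+O(h^3)$ locally uniformly in $(U,V)\in T\mathcal M_k$.*

*(ii) The sublevel sets of $W$ are compact.*

*(iii) At every critical point, the Hessian of $W$ has a positive eigenvalue.*

*Proof.* (i) Put $z=x_1+ix_2$. Since $U_z\cdot U_z=U\cdot U_z=0$, the vector $U_{zz}$ is bilinearly orthogonal to $U$ and $U_z$. It is therefore a multiple of $U_z$ wherever $U_z\neq0$, and $U_{zz}\cdot U_{zz}=0$. Using $\Delta U=-|\nabla U|^2U$, we get

$$\sum_l\int|\partial_l^2U|^2=\int4|U_{zz}|^2+8|U_{z\bar z}|^2=\frac34\int|\Delta U|^2=24\,W(U).$$

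The first claim follows from the Fourier expansion of $\int|D_l^+U|^2$ and (2.3) with $p=4$. The second follows from $\Delta_hU=\Delta U+\frac{h^2}{12}\sum_l\partial_l^4U+O(h^4)$ and $\Delta U\cdot V=0$.

(ii) A bound in $W^{1,4}$ gives equicontinuity. Uniform limits are holomorphic and have the same degree.

(iii) The flow $\phi_\theta$ of the vector field $y\mapsto P_ye$ on $S^2$, with $|e|=1$, consists of Möbius maps with conformal factor $(\cosh\theta+y\cdot e\sinh\theta)^{-1}$. Hence

$$\frac{d^2}{d\theta^2}\Big|_{\theta=0}W(\phi_\theta\circ U)=\frac1{32}\int|\nabla U|^4\big(20(U\cdot e)^2-4\big).$$

The sum over an orthonormal basis of vectors $e$ equals $8W(U)>0$. ∎

The next lemma is a standard saddle-avoidance argument; compare [15].

**Lemma 2.3.** *Let $\Phi$ be a $C^1$ map from an open subset of a manifold into that manifold, such that preimages of null sets are null. Let $Z$ be a set of fixed points at which $D\Phi$ has spectral radius greater than one. Then the points whose orbits converge to a point of $Z$ form a null set.*

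*Proof.* At $z\in Z$, choose an invariant splitting $X_+\oplus X_-$ with $X_+\ne\{0\}$. Choose norms such that $D\Phi(z)$ stretches $X_+$ by at least $\rho_2$ and $X_-$ by at most $\rho_1$, where $1<\rho_1<\rho_2$. In a small convex coordinate neighbourhood $N_z$, the map $\Phi$ preserves the inequality $|x_+-y_+|\ge|x_--y_-|$, and for such pairs it multiplies $|x_+-y_+|$ by at least a fixed factor greater than one.

Two distinct points whose orbits remain in $N_z$ must therefore violate this inequality. So these points lie in a Lipschitz graph over $X_-$, which is null. Countably many $N_z$ cover $Z$, and an orbit converging to a point of $Z$ eventually remains in one of them. ∎

## 3. Semi-implicit projection scheme

In this section the mesh is arbitrary. It consists of finitely many nodes with masses $\omega_i>0$ and symmetric weights $\kappa_{ij}\ge0$ forming a connected graph. We set

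$$(\Delta_hf)_i=\frac1{\omega_i}\sum_j\kappa_{ij}(f_j-f_i),\qquad \langle f,g\rangle=\sum_i\omega_if_i\cdot g_i,\qquad \|\nabla_hf\|_2^2=\sum_{\{i,j\}}\kappa_{ij}|f_i-f_j|^2 .$$

Then (2.1) holds with $\Lambda_i=\frac1{2\omega_i}\sum_j\kappa_{ij}|m_i-m_j|^2$. This setting includes periodic and Neumann finite differences in any dimension, and mass-lumped linear elements on weakly acute meshes.

Put $v^n=(\tilde m^{n+1}-m^n)/\Delta t$, $a=\gamma/(\gamma^2+\beta^2)$ and $b=\beta/(\gamma^2+\beta^2)$. With $m=m^n$ and $v=v^n$, the first equation of (1.3) is equivalent to

$$v\perp m,\qquad av+b\,m\times v-\Delta t\,P_m\Delta_hv=\tau_h(m).\tag{3.1}$$

The left side is coercive on tangent fields, so $v$ is uniquely determined. Define

$$\mu_n^2=\|v^n\|_2^2+\Delta t\|\nabla_hv^n\|_2^2 .$$

The following is the energy law of [11, 16], with the numerical dissipation retained.

**Lemma 3.1.** *With $c=\min(a,\frac12)$,*

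$$E_h(m^{n+1})\le E_h(m^n)-c\,\Delta t\,\mu_n^2.\tag{3.2}$$

*At each node, $m^{n+1}\cdot m^n>0$, $|m^{n+1}-m^n|\le\Delta t|v^n|$, and $|m^{n+1}-m^n-\Delta t\,v^n|\le\frac12\Delta t^2|v^n|^2$.*

*Proof.* Testing (3.1) with $v$ gives $E_h(\tilde m^{n+1})=E_h(m^n)-a\Delta t\|v\|_2^2-\frac12\Delta t^2\|\nabla_hv\|_2^2$. We have $|\tilde m^{n+1}|^2=1+\Delta t^2|v|^2$, and normalization is 1-Lipschitz on $\{|y|\ge1\}$. All the claims follow. ∎

**Theorem 3.2.** *Fix any such mesh and any $\Delta t>0$. Every solution of (1.3) converges to a critical point of $E_h$. For almost every initial field, the limit is constant.*

*Proof.* By (3.1) and Lemma 3.1,

$$E_h(m^n)-E_h(m^{n+1})\ge c\,\|\tau_h(m^n)\|_2\|m^{n+1}-m^n\|_2 .$$

Let $E_\infty=\lim E_h(m^n)$. Łojasiewicz's inequality gives $|E_h-E_\infty|^\theta\le C\|\tau_h\|_2$ near this level, for some $\theta\in(0,1)$. As in [1], $\|m^{n+1}-m^n\|_2$ is then bounded by a multiple of the decrement of $(E_h(m^n)-E_\infty)^{1-\theta}$. So the orbit converges. The limit is critical because $v^n\to0$.

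Let $m$ be a nonconstant critical point. On tangent fields, set $Lz=-P_m\Delta_hz$ and $Az=az+b\,m\times z$. The Hessian of $E_h$ is $\mathcal H=L-\Lambda$; write $H(\xi)=\langle\mathcal H\xi,\xi\rangle$. Take $\xi^l=P_me_l$ for $l=1,2,3$, and put $c_{ij}=m_i\cdot m_j$. As in [18],

$$\sum_{l}H(\xi^l)=\sum_{\{i,j\}}\kappa_{ij}\big[2(1-c_{ij}^2)-4(1-c_{ij})\big]=-\frac12\sum_{\{i,j\}}\kappa_{ij}|m_i-m_j|^4<0.$$

The derivative of the step map at $m$ is $B\xi=\xi+\Delta t\,z$, where $(A+\Delta tL)z=-\mathcal H\xi$. Since $\Lambda\ge0$,

$$H(B\xi)\le H(\xi)-2a\Delta t\|z\|_2^2\le H(\xi)-c\|\mathcal H\xi\|_2^2\le H(\xi)-c'|H(\xi)|.$$

If $H(\xi)<0$, then $|H(B^n\xi)|$ grows exponentially. Hence $B$ has spectral radius greater than one.

The step map is real analytic on a product of spheres. At a constant field its derivative is $(A+\Delta tL)^{-1}A$, which is invertible. It is therefore a local diffeomorphism outside a null set, and preimages of null sets are null. Lemma 2.3 finishes the proof. ∎

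By Lemmas 2.1(ii) and 3.1, the degree is constant before $T_h^\varepsilon$. So on every periodic square grid, almost every resolved field of nonzero degree blows up.

**Remark 3.3.** The sign condition cannot be dropped if the projection is never to increase the energy; compare [3]. Suppose $\kappa_{ij}<0$. Take $m_j=-e_3$ and $m=e_3$ at all other nodes, and obtain $\tilde m$ by multiplying $m_i$ by $1+\theta$. Then $E_h(\tilde m)-E_h(m)=2\kappa_{ij}\theta+O(\theta^2)<0$ for small $\theta>0$.

## 4. Blow-up estimate

We return to the periodic square grid. It suffices to treat positive degree, since a reflection of $\Omega$ reverses the sign.

### 4.1. Proof process

The central result says that a concentrated field below the topological bound is never close to equilibrium.

**Proposition 4.1.** *For each $k\ge1$ there are $\varepsilon_0,c>0$ with the following property. Let $m$ be $\varepsilon_0$-resolved, with $Q(m)=k$, $E_h(m)\le4\pi k$ and $G:=\|\nabla_hm\|_\infty\ge1/\varepsilon_0$. If $m\times\Delta_hm=f_0+f_1+\operatorname{div}_hg$, then*

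$$G^{-1}(\log G)^{1/2}\|f_0\|_2+\|f_1\|_1+\|g\|_2\ge c\,h^2G^2.\tag{4.1}$$

*Proof.* Otherwise there is a sequence of counterexamples with $\varepsilon_0,c\to0$. Magnify each by the factor $G$. We obtain fields on tori of side $L=G\to\infty$, with mesh size $\delta=hG\to0$, such that

$$\|\nabla_\delta m\|_\infty=1,\qquad (\log L)^{1/2}\|f_0\|_2+\|f_1\|_1+\|g\|_2=o(\delta^2).\tag{4.2}$$

Energy and degree are unchanged. We suppress the sequence index and pass to subsequences freely. All constants are independent of $L$ and $\delta$. For functions on the torus, $\|\cdot\|_p$ denotes the $L^p$ norm.

*Step 1: a smooth interpolant.* By (4.2) and inverse inequalities, $\tau=(m\times\Delta_\delta m)\times m$ satisfies $\|\nabla_\delta^j\tau\|_2=o(\delta^{1-j})$ for $j=0,1,2$. Take $j$ differences of $\Delta_\delta m=\tau-\Lambda m$, and use $\|\nabla_\delta^{j+2}m\|_2=\|\nabla_\delta^j\Delta_\delta m\|_2$. For $j=2$, use also the discrete embedding $H^1\subset L^4$. This gives successively

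$$\|\nabla_\delta^2m\|_2\le C,\qquad \|\nabla_\delta^3m\|_2\le C,\qquad \|\nabla_\delta^4m\|_2=o(\delta^{-1}).$$

Let $I$ be a local interpolation operator with smooth values that commutes with grid translations and reproduces cubic polynomials. One is obtained by blending local bicubic interpolants with a smooth partition of unity. By scaling and the Bramble–Hilbert lemma, $I$ is bounded from grid $\ell^p$ to $L^p$, and

$$\|\nabla^jIf\|_p\le C\|\nabla_\delta^jf\|_p\quad(j\le4),\qquad \|F-IF\|_2\le C\delta^3\|\nabla^3F\|_2 .$$

The map $u=Im/|Im|$ equals $m$ at the nodes, has degree $k$, and satisfies

$$\|\nabla u\|_\infty+\|\nabla u\|_{H^2}\le C,\qquad \|\nabla^4u\|_2=o(\delta^{-1}).\tag{4.3}$$

By Fourier expansion, $\int|\nabla u|^2\le\int|\nabla_\delta u|^2+C\delta^2$. Combining this with (2.3) for $p=3$ gives $E(u)\le4\pi k+C\delta^2$. So (1.2) yields, for $\psi=\psi(u)$,

$$\|\psi\|_2^2\le C\delta^2.\tag{4.4}$$

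*Step 2: the modified equation.* Write $F=O_*(\rho)$ if $F=F_1+\operatorname{div}F_2$ with $\|F_1\|_1+\|F_2\|_2=O(\rho)$, and define $o_*$ likewise. Since $\|\nabla u\|_2\le C$, these classes are stable under multiplication by smooth functions of $u$.

The smooth function $j=u\times\nabla_\delta u$ satisfies $\|\nabla^3j\|_2=o(\delta^{-1})$, so $\|j-Ij\|_2=o(\delta^2)$. Each $D_l^-$ is $\partial_l$ composed with an average. Therefore

$$u\times\Delta_\delta u=I(m\times\Delta_\delta m)+\operatorname{div}_\delta(j-Ij)=If_0+o_*(\delta^2).$$

Taylor's formula gives $\Delta_\delta u=\Delta u+\delta^2\operatorname{div}X$, where

$$X_l(x)=\frac16\int_{-1}^1(1-|t|)^3\,\partial_l^3u(x+\delta te_l)\,dt,\qquad \|X\|_2\le C.$$

Consequently,

$$\begin{aligned}u\times\Delta u&=-\delta^2u\times\operatorname{div}X+If_0+o_*(\delta^2),\\ P_u\Delta u&=-\delta^2P_u\operatorname{div}X+If_0\times u+o_*(\delta^2).\end{aligned}\tag{4.5}$$

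*Step 3: a div–curl system.* Set $\Psi_1=u\times\psi=u\times\partial_1u-\partial_2u$ and $\Psi_2=\psi$. Direct differentiation gives

$$\partial_1\Psi_1+\partial_2\Psi_2=u\times\Delta u,\qquad \partial_1\Psi_2-\partial_2\Psi_1=P_u\Delta u-|\psi|^2u.\tag{4.6}$$

By (4.2), (4.4) and (4.5), each right side is $O_*(\delta^2)$ plus a function of $L^2$ norm $o(\delta^2(\log L)^{-1/2})$.

We recover $\Psi$, up to its mean, by convolution with the gradient $\mathcal G$ of the periodic Green function. Here $|\mathcal G(x)|\le C/|x|$, and $F\mapsto\mathcal G*\operatorname{div}F$ is bounded on $L^2$. For every measurable set $A$,

$$\big\||\mathcal G|*1_A\big\|_\infty\le C|A|^{1/2},\qquad \big\||\mathcal G|*1_A\big\|_2\le C\big(|A|^{1/2}+|A|(\log L)^{1/2}\big).\tag{4.7}$$

Let $\Theta=\Psi/\delta^2$, with mean $\bar\Theta$. We conclude that, uniformly in $A$,

$$\int_A|\Theta-\bar\Theta|\le C|A|^{1/2}+o(1)|A|.\tag{4.8}$$

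*Step 4: two identities for each bubble.* By (4.3) and (4.4), any sequence of translates of $u$ subconverges in $C^1_{\rm loc}$, and weakly in $H^3_{\rm loc}$, to a holomorphic map $U:\mathbb R^2\to S^2$ of finite energy. Such a map is rational. We call a nonconstant limit a *bubble*. Centring at a point where $\|\nabla_\delta m\|_\infty$ is attained produces a bubble.

Since $\Theta_l\cdot u=0$, (4.8) bounds $\int_B|\bar\Theta_l\cdot u|$ on a unit ball $B$ about this centre. The image of a ball under a bubble spans $\mathbb R^3$, so $\bar\Theta$ is bounded. Let $\bar\Theta\to\Theta^\infty$.

Now take any bubble $U$. By (4.8), the translates of $\Theta$ converge weakly in $L^1_{\rm loc}$ to some $\Theta^*$ with

$$\Theta_1^*=U\times\Theta_2^*,\qquad \Theta_2^*\cdot U=0,\qquad \int_A|\Theta^*-\Theta^\infty|\le C|A|^{1/2}.\tag{4.9}$$

Moreover $\psi\to0$ locally uniformly, so

$$\delta^{-2}|\psi|^2\le|\psi||\Theta|\to0\quad\text{in }L^1_{\rm loc}.\tag{4.10}$$

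Passing to the limit in (4.5) and (4.6) gives

$$\partial_1\Theta_2^*-\partial_2\Theta_1^*=F_U:=-\tfrac1{12}P_U\big(\partial_1^4U+\partial_2^4U\big).$$

Let $V\perp U$ satisfy (2.4). Then $\Theta_1^*\cdot\partial_2V=\Theta_2^*\cdot\partial_1V$. Test the last equation with $\chi_RV$, where $\chi_R$ is a standard cutoff between radii $R$ and $2R$. Only the terms containing $\nabla\chi_R$ remain, so (4.9) gives

$$\Big|\int\chi_RF_U\cdot V\Big|\le C\big(|\Theta^\infty|R+1\big)\sup_{|x|\ge R}|V|.\tag{4.11}$$

Put $p=U(\infty)$. The fields $x\cdot\nabla U$ and $P_Up$ satisfy (2.4), because they are velocities of curves of holomorphic maps. Since $U$ is a smooth function of $1/z$ near infinity, both equal $-(U-p)+O(|x|^{-2})$, and $U-p=O(|x|^{-1})$. Integration by parts gives

$$\int F_U\cdot(x\cdot\nabla U)=-\sigma(U),\qquad \sigma(U):=\frac1{12}\sum_l\int|\partial_l^2U|^2>0.$$

Taking $V=x\cdot\nabla U$ in (4.11) and letting $R\to\infty$ shows that $\Theta^\infty\ne0$. Taking $V=x\cdot\nabla U-P_Up=O(|x|^{-2})$ shows that

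$$\int F_U\cdot P_Up=-\sigma(U).\tag{4.12}$$

*Step 5: the bubbles carry all the energy.* Fix one bubble, with value $p$ at infinity. Averaging (4.9) over large annuli gives $\Theta_1^\infty=p\times\Theta_2^\infty$ and $p\cdot\Theta_2^\infty=0$. Hence $\Theta_2^\infty\ne0$, and

$$|\Theta_2^\infty|^2|u-p|^2=|\Theta_1^\infty-u\times\Theta_2^\infty|^2+|u\cdot\Theta_2^\infty|^2\le C|\Theta-\Theta^\infty|^2 .$$

Apply (4.8) to $A=\{|u-p|>\eta\}$. For every $\eta>0$ we obtain

$$\limsup\big|\{|u-p|>\eta\}\big|\le C\eta^{-2}.\tag{4.13}$$

Thus every bubble tends to the same $p$ at infinity, and every constant limit equals $p$.

Each bubble has energy at least $4\pi$. So we can choose a maximal finite family of mutually diverging centres $x^i$ with bubbles $U^i$. Let $\Omega_R$ be the complement of the balls $B_R(x^i)$. By maximality, translates that diverge from all the $x^i$ converge to $p$. Hence there is $R_0$ such that, eventually, $|u-p|\le\frac12$ on $\Omega_{R_0}$.

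On this spherical cap, the area form has a primitive of size $O(|y-p|)$. By Stokes' theorem and the decay of the $U^i$, the integral of the Jacobian of $u$ over $\Omega_R$ is $O(R^{-2})+o(1)$. Since $|\nabla u|^2$ equals twice the Jacobian plus $|\psi|^2$,

$$\limsup\int_{\Omega_R}|\nabla u|^2\le CR^{-2},\qquad R\ge R_0.\tag{4.14}$$

We also need an $L^2$ bound for $u$. Since $\Theta^\infty\ne0$, we have $c\,\delta^2L\le\|\psi\|_2$. With (4.4), this gives $L\|\psi\|_2\le C$. Let $\zeta$ be a holomorphic stereographic coordinate with $\zeta(p)=0$ and pole at $-p$. Put $\omega=\chi\,\zeta(u)$, where the cutoff $\chi$ vanishes outside $\Omega_{R_0}$ and equals one on $\Omega_{2R_0}$. Then

$$|\bar\partial\omega|\le C|\psi|+C1_A,$$

where $A$ is the union of the balls $B_{2R_0}(x^i)$. Let $\omega_0$ be the mean of $\omega$. From $\|\mathcal G\|_1\le CL$ and (4.7), we get $\|\omega-\omega_0\|_2\le C(\log L)^{1/2}$. By (4.13), $\omega_0\to0$. Hence $p'=\zeta^{-1}(\omega_0)$ satisfies

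$$p'\to p,\qquad \|u-p'\|_2\le C(\log L)^{1/2}.\tag{4.15}$$

*Step 6: the contradiction.* Integrate the second equation of (4.6) against the constant vector $p'$:

$$\delta^{-2}\int P_u\Delta u\cdot p'=\delta^{-2}\int|\psi|^2\,u\cdot p'.\tag{4.16}$$

The right side is at least $-o(1)$. Indeed, $u\cdot p'\ge0$ on $\Omega_{R_0}$, and (4.10) applies on the remaining balls.

On the left side, use (4.5). The $o_*$ term contributes $o(1)$. So does the $f_0$ term, since by (4.2) and (4.15)

$$\Big|\int If_0\cdot(u\times p')\Big|\le C\|f_0\|_2\|u-p'\|_2=o(\delta^2).$$

What remains is $\sum_l\int X_l\cdot\partial_l(P_up')$. By (4.14), the part over $\Omega_R$ is $O(1/R)+o(1)$. Near $x^i$, $X_l$ converges weakly to $\frac1{12}\partial_l^3U^i$. Letting $R\to\infty$, integrating by parts and using (4.12), we find that the left side of (4.16) converges to

$$\sum_i\int F_{U^i}\cdot P_{U^i}p=-\sum_i\sigma(U^i)<0.$$

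This is a contradiction. ∎

From now on, $\varepsilon_0$ is also small enough for Lemma 2.1.

**Theorem 4.2.** *For each $k\ge1$ there are $\lambda_0\in(0,\frac12)$ and $C$, depending only on $k,\beta,\gamma$, with the following property. Let $0<\varepsilon\le\varepsilon_0$, and let $\Delta t>0$ be arbitrary. Suppose that $m^0$ is $\varepsilon$-resolved, $Q(m^0)=k$, and*

$$E_h(m^0)\le4\pi k-\frac{h^2}{\lambda^2}\quad\text{for some }0<\lambda\le\lambda_0 .$$

*Then*

$$T_h^\varepsilon\le C\,\frac{\lambda^2}{h^2}\big(\lambda^2|\log\lambda|+\Delta t\big).\tag{4.17}$$

*Proof.* Put $D_n=4\pi k-E_h(m^n)$, $G_n=\|\nabla_hm^n\|_\infty$ and $\Gamma=\lambda^2|\log\lambda|+\Delta t$. Let $t^n<T_h^\varepsilon$. By Lemmas 2.1 and 3.1, $Q(m^n)=k$ and

$$h^2\lambda^{-2}\le D_n\le Ch^2G_n^2 .$$

For small $\lambda_0$, it follows that $G_n\ge1/\varepsilon_0$ and $G_n^{-2}\log G_n\le C\lambda^2|\log\lambda|$.

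The cross product of $m$ with (3.1) is

$$m\times\Delta_hm=a\,m\times v-bv-\Delta t\,m\times\Delta_hv.\tag{4.18}$$

This has the form required in Proposition 4.1, with

$$f_0=a\,m\times v-bv,\qquad f_1=\Delta t\sum_lD_l^-m\times D_l^-v,\qquad g=-\Delta t\,m\times\nabla_hv .$$

Here $\|f_0\|_2\le C\mu_n$ and $\|f_1\|_1+\|g\|_2\le C\sqrt{\Delta t}\,\mu_n$. So (4.1) gives $D_n\le C\Gamma^{1/2}\mu_n$, and (3.2) gives

$$D_{n+1}\ge D_n+c\,\Delta t\,D_n^2/\Gamma .$$

Since $\Delta t\le\Gamma$ and $D_n\le4\pi k$, this implies $1/D_{n+1}\le1/D_n-c'\Delta t/\Gamma$. Summing over $t^n<T_h^\varepsilon$ yields $T_h^\varepsilon\le\Gamma/(c'D_0)$. ∎

### 4.2. Further insights

One might expect a fixed, large number of nodes per soliton core to be enough. Theorem 4.2 shows that it is not. Let $\mathfrak g$ be an elliptic function with $k\ge2$ simple poles, and let $U_\lambda\in\mathcal M_k$ have stereographic coordinate $\lambda\mathfrak g$. This stationary solution of (1.1) has $k$ cores of width comparable to $\lambda$.

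**Corollary 4.3.** *Fix $\varepsilon\in(0,\varepsilon_0]$. If $\lambda$ and $h/\lambda$ are small enough and $\Delta t\le\lambda^2$, the solution of (1.3) with $m^0=U_\lambda$ satisfies*

$$T_h^\varepsilon\le C\lambda^4|\log\lambda|\,h^{-2}.$$

*For $\lambda=h^\theta$ with $\frac12<\theta<1$, the number of nodes across a core tends to infinity, yet $T_h^\varepsilon\to0$.*

*Proof.* Let $d$ be the distance to the poles. Then $|\nabla^jU_\lambda|\le C_j\lambda(\lambda+d)^{-1-j}$ for $j\ge1$, and $W(U_\lambda)\ge c\lambda^{-2}$. So $m^0$ is $\varepsilon$-resolved and has degree $k$. Lemma 2.2(i) gives

$$E_h(m^0)\le4\pi k-ch^2\lambda^{-2}+Ch^4\lambda^{-4}.$$

Apply Theorem 4.2 with a fixed multiple of $\lambda$. ∎

The constants in Theorem 4.2 do not depend on $\Delta t$. Letting $\Delta t\to0$ gives the same bound on the time at which neighbouring spins of the damped Heisenberg lattice first differ by $\varepsilon$.

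## 5. Long-time error estimate

Let $k\ge2$. On $\mathcal M_k$, consider the ordinary differential equation

$$\partial_sU=\mathcal F(U):=\gamma\,\nabla W(U)-\beta\,U\times\nabla W(U),\qquad U(0)=U_0,\tag{5.1}$$

where $\nabla W$ is the gradient for the $L^2$ metric. Denote its lifespan by $S(U_0)\in(0,\infty]$. Since $\frac{d}{ds}W=\gamma\|\nabla W\|^2$, Lemma 2.2(ii) shows that $W(U(s))\to\infty$ as $s\uparrow S(U_0)$ whenever $S(U_0)<\infty$.

Throughout this section, $\Delta t\le h^\alpha$ for some fixed $\alpha\in(0,1]$. No lower bound on $\Delta t$ is imposed.

### 5.1. Proof process

Fix a compact set $\mathcal K\subset\mathcal M_k$ and a compact neighbourhood $\mathcal K'$ of it. Restriction to the grid embeds $\mathcal K'$ in $\ell^2$, with bounds uniform in small $h$. Hence the nearest-point projection $\pi_h$ onto $\mathcal K'$ is smooth on an $\ell^2$-neighbourhood $\mathcal N$ of $\mathcal K$ of fixed radius. Its first and second derivatives are uniformly bounded there.

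For a unit field $m\in\mathcal N$, write

$$U=\pi_hm,\qquad w=m-U,\qquad r=\|w\|_{H_h^1},\qquad q(w)=\|\nabla_hw\|_2^2-\langle|\nabla U|^2w,w\rangle .$$

Then $w$ is $\ell^2$-orthogonal to $T_U\mathcal M_k$, and $m\cdot w=-U\cdot w=\frac12|w|^2$. Since $\Delta_hU=-|\nabla U|^2U+O(h^2)$, Lemma 2.2(i) gives

$$E_h(m)=4\pi k-h^2W(U)+\tfrac12q(w)+O\big(h^2\|w\|_2+h^4\big).\tag{5.2}$$

Let $v$ solve (3.1), and put $\mu^2=\|v\|_2^2+\Delta t\|\nabla_hv\|_2^2$.

**Lemma 5.1.** *There is $\bar r>0$ such that, for small $h$ and $r\le\bar r$,*

$$q(w)\ge cr^2,\qquad r\le C(\mu+h^2).$$

*Proof.* Suppose the first inequality fails along a sequence with $h,r\to0$. Then $U$ subconverges in $\mathcal K'$, and $I_hw/r$ subconverges to some $V$, weakly in $H^1$ and strongly in $L^2$. The limit is tangent, is orthogonal to $T_U\mathcal M_k$, and makes (2.5) nonpositive. So $V=0$. Then $\|w\|_2=o(r)$ and $\|\nabla_hw\|_2=o(r)$, which is impossible.

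For the second inequality, let $\nu=\alpha/2$ and $\tau=\tau_h(m)$. By (2.2), for any $\phi$,

$$\Delta t\,|\langle P_m\Delta_hv,\phi\rangle|\le C\Delta t\|\nabla_hv\|_2\big(\|\nabla_h\phi\|_2+\|\phi\|_\infty\big)\le C\mu\|\phi\|_{H_h^{1-\nu}} .$$

Thus (3.1) gives $\|\tau\|_{H_h^{\nu-1}}\le C\mu$. Put $d=\sum_l(|D_l^+w|+|D_l^-w|)$. By (2.1),

$$\Lambda=|\nabla U|^2+O(h^2+d+d^2),\qquad \Delta_hw=\tau+O(h^2+|w|+d+d^2).$$

Using (2.2) and Hölder's inequality, we obtain

$$\|w\|_{H_h^{1+\nu}}\le C\big(\mu+h^2+r+r\|w\|_{H_h^{1+\nu}}\big).$$

For small $\bar r$, this gives $\|w\|_\infty\le C(\mu+h^2+r)$. Finally, since $|w|\le2$,

$$-\langle\tau,w\rangle=\|\nabla_hw\|_2^2-\langle\Delta_hU,w\rangle-\tfrac12\langle\Lambda w,w\rangle=q(w)+O\big(h^2r+\|w\|_\infty r^2\big).$$

Hence $cr^2\le C(\mu+h^2)r+C(\mu+h^2+r)r^2$. The claim follows after decreasing $\bar r$. ∎

Write $U^n$ and $r_n$ for the quantities associated with $m^n$.

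**Lemma 5.2.** *Let $\varphi$ be smooth on $\mathcal M_k$. Suppose that $r_n\le\bar r$ and that the segment from $m^n$ to $m^{n+1}$ lies in $\mathcal N$. Then*

$$\varphi(U^{n+1})-\varphi(U^n)=h^2\Delta t\,d\varphi(U^n)\mathcal F(U^n)+O\big(\Delta t(\mu_n^2+\sqrt{\Delta t}\,\mu_n+h^3)\big).$$

*Proof.* Drop the index $n$. Since $\pi_h$ is constant along normal fibres, the $\ell^2$ gradient of $\varphi\circ\pi_h$ at $m$ is an element $V$ of $T_U\mathcal M_k$. It satisfies $V=\nabla\varphi(U)+O(r+h)$, and is bounded in every $C^j$ norm. By Lemma 3.1, the increment of $\varphi$ equals $\Delta t\langle V,v\rangle+O(\Delta t^2\|v\|_2^2)$.

Set $Z=\gamma\,U\times V-\beta V$ and $Y=Z\times U=\gamma V+\beta\,U\times V$. Both lie in $T_U\mathcal M_k$, and $-a\,U\times Z-bZ=V$. Testing (4.18) with $Z$ gives

$$\langle V,v\rangle=\langle m\times\Delta_hm,Z\rangle+O\big(r\mu+\sqrt{\Delta t}\,\mu\big).$$

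Substituting $m=U+w$,

$$\langle m\times\Delta_hm,Z\rangle=\langle\Delta_hU,Y\rangle+\langle w,\Delta_hY+\Delta_hU\times Z\rangle-\langle w\times\nabla_hw,\nabla_hZ\rangle .$$

The last term is $O(r^2)$. In the middle term,

$$\Delta_hY+\Delta_hU\times Z=\Delta Y+|\nabla U|^2Y+O(h^2).$$

The vector $\Delta Y+|\nabla U|^2Y$ is parallel to $U$, because $Y$ lies in the kernel of (2.5). As $U\cdot w=-\frac12|w|^2$, the middle term is $O(r^2+h^2r)$.

By Lemma 2.2(i), the first term is $h^2dW(U)Y+O(h^3)$, and

$$dW(U)Y=(\mathcal F(U),V)_{L^2}=d\varphi(U)\mathcal F(U)+O(r+h).$$

Inserting $r\le C(\mu+h^2)$ completes the proof. ∎

**Theorem 5.3.** *Let $k\ge2$, $U_0\in\mathcal M_k$ and $\Delta t\le h^\alpha$. Let $U(s)$ solve (5.1), and put*

$$\eta=\|m^0-U_0\|_{H_h^1}+h+\sqrt{\Delta t}.$$

*(i) For every $s_1<S(U_0)$ there is $C$ such that, for all sufficiently small $\eta$,*

$$\max_{t^n\le s_1/h^2}\|m^n-U(h^2t^n)\|_{H_h^1}\le C\eta.\tag{5.3}$$

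*(ii) For every $\varepsilon\in(0,\varepsilon_0]$,*

$$h^2\,T_h^\varepsilon\to S(U_0)\quad\text{as }\eta\to0.\tag{5.4}$$

*(iii) The set $\{U_0:S(U_0)<\infty\}$ is open and has full measure in $\mathcal M_k$. It contains every $U_0$ with $W(U_0)$ sufficiently large, and for these $S(U_0)\le CW(U_0)^{-2}\log W(U_0)$.*

*Proof.* (i) Take $\mathcal K=U([0,s_1])$ and a small fixed $\rho>0$. We argue by induction. Suppose that $t^{n_1}\le s_1/h^2$ and that $\|m^n-U(h^2t^n)\|_2\le\rho$ for $n<n_1$. Lemma 3.1 gives $\|m^{n+1}-m^n\|_2\le C\sqrt{\Delta t}$, so the same bound holds with $2\rho$ at $n_1$.

Expanding about $U_0$ as in (5.2) gives $E_h(m^n)\le E_h(m^0)\le4\pi k+C\eta^2$. Then (5.2) gives $r_n^2\le C(\rho^2+\eta^2)\le\bar r^2$. So Lemma 5.1 applies for $n\le n_1$, and Lemma 5.2 applies for $n<n_1$.

Set $e_n=E_h(m^n)-4\pi k+C_1h^2$, with $C_1$ large. By (5.2) and Lemma 5.1,

$$c(r_n^2+h^2)\le e_n\le C(\mu_n^2+h^2).$$

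Together with (3.2), this yields

$$r_n\le C\eta,\qquad \sum_{n<n_1}\Delta t\,\mu_n^2\le C\eta^2 .$$

We also claim that $\sum_{n<n_1}\Delta t\,\mu_n\le C$. Let $n_0$ be the first index with $\mu_n<h$, or $n_1$ if there is no earlier one. For $n<n_0$ we have $e_n\le C\mu_n^2$, and therefore $\sqrt{e_n}-\sqrt{e_{n+1}}\ge c\,\Delta t\,\mu_n$. If $n_0<n_1$, then $e_{n_0}\le Ch^2$. Thus

$$h\,t^{n_0}\le\sum_{n<n_0}\Delta t\,\mu_n\le C\eta,\qquad \sum_{n_0\le n<n_1}\Delta t\,\mu_n^2\le Ch^2.\tag{5.5}$$

The Cauchy–Schwarz inequality and $t^{n_1}\le s_1/h^2$ prove the claim.

Now apply Lemma 5.2 to the components of a smooth embedding of $\mathcal M_k$ into Euclidean space. The points $U^n$ satisfy the Euler method for (5.1) with step $h^2\Delta t$, and the defects sum to at most $C(\eta^2+\sqrt{\Delta t}+h)\le C\eta$. The discrete Gronwall inequality gives $\operatorname{dist}(U^n,U(h^2t^n))\le C\eta$. Together with $r_n\le C\eta$, this proves (5.3) for $n\le n_1$. For small $\eta$, the induction closes.

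(ii) In two dimensions, $h\|\nabla_hf\|_\infty\le\|\nabla_hf\|_2$. So (5.3) gives $h\|\nabla_hm^n\|_\infty\le C\eta$ for $t^n\le s_1/h^2$. Hence

$$\liminf h^2T_h^\varepsilon\ge S(U_0).$$

These iterates have degree $k$, because their normalized interpolants approach $U(h^2t^n)$ in $H^1$.

Suppose that $W(U(s_0))\ge2/\lambda_0^2$ for some $0<s_0<S(U_0)$, and choose $s_1\in(s_0,S(U_0))$. By (5.5), $t^{n_0}\le C/h$, and there is an $n$ with $s_0\le h^2t^n\le s_1$ and $\mu_n\le Ch^2$. At this step $r_n\le Ch^2$ by Lemma 5.1. So (5.2) gives, for small $\eta$,

$$E_h(m^n)=4\pi k-h^2W(U^n)+O(h^4)\le4\pi k-\tfrac12h^2W(U(s_0)).$$

Apply Theorem 4.2 from this step, with $\lambda^2=2/W(U(s_0))$, and then let $s_1\downarrow s_0$. We obtain

$$S(U_0)\le\liminf h^2T_h^\varepsilon\le\limsup h^2T_h^\varepsilon\le s_0+C\lambda^4|\log\lambda|,\tag{5.6}$$

where $C$ depends only on $k,\beta,\gamma$. If $S(U_0)<\infty$, let $s_0\uparrow S(U_0)$. Then $\lambda\to0$, and (5.4) follows. If $S(U_0)=\infty$, the lower bound already proves (5.4).

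(iii) Apply (5.6) with $m^0=U_0$. It shows that $S(U_0)<\infty$ if and only if $W$ exceeds $2/\lambda_0^2$ somewhere on the trajectory. This is an open condition. Letting $s_0\downarrow0$ gives the stated bound on $S(U_0)$.

If $S(U_0)=\infty$, the trajectory stays in the compact set $\{W\le2/\lambda_0^2\}$. Since $\frac{d}{ds}W=c\|\nabla W\|\|\partial_sU\|$, Łojasiewicz's inequality shows that it converges to a critical point $U_*$. Let $\mathcal H$ be the Hessian of $W$ there. Solutions of the linearization of (5.1) at $U_*$ satisfy

$$\frac d{ds}(\mathcal H\xi,\xi)=2\gamma\|\mathcal H\xi\|^2\ge c\,|(\mathcal H\xi,\xi)|.$$

By Lemma 2.2(iii), some solution grows exponentially. Lemma 2.3, applied to the time-one map of (5.1), shows that $\{S=\infty\}$ is a null set. ∎

### 5.2. Further insights

For $m^0=U_0$, the exact solution is stationary. Yet for an open set of such data of full measure, the scheme blows up on every sufficiently fine mesh. Refining the mesh only postpones the singularity.

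Theorem 5.3 also covers smooth solutions that relax to a holomorphic map. We use one external result, [16, Theorem 4.1]. For a smooth solution $m_e$ in two dimensions, with sampled initial data and $h^2\lesssim\Delta t\lesssim h^{\alpha}$, $0<\alpha<1$, it states that

$$\|m_e(t^n)-m^n\|_2^2+\Delta t\sum_{j\le n}\|\nabla_h(m_e(t^j)-m^j)\|_2^2\le C_T(h^4+\Delta t^2),\qquad t^n\le T,$$

for small $h$ and $\Delta t$.

**Corollary 5.4.** *Let $m_e$ be a global smooth solution of (1.1) with $m_e(t)\to U_0\in\mathcal M_k$ in $H^1$ as $t\to\infty$. Let $m^0=m_e(0)$ and $h^2\le\Delta t\le h^\alpha$, with $0<\alpha<1$. Then $h^2T_h^\varepsilon\to S(U_0)$ as $h\to0$, for every $\varepsilon\in(0,\varepsilon_0]$.*

*Proof.* The quoted estimate gives convergence in $H_h^1$, uniformly on bounded time intervals. Choose grid times $t_h\to\infty$ so slowly that this convergence holds on $[0,t_h]$, that $h^2t_h\to0$, and that the iterate at $t_h$ tends to $U_0$ in $H_h^1$. The iterates are $\varepsilon$-resolved up to $t_h$. Apply Theorem 5.3(ii) from that time. ∎

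## 6. Conclusion

Length preservation, energy dissipation and optimal finite-time convergence do not give the projection scheme the long-time dynamics of the LLG equation. The sign condition that makes the projection energy-stable also makes every nonconstant equilibrium unstable. Near holomorphic maps, the truncation error drives the solution along the flow (5.1), and generically produces a grid-scale singularity at time $(S+o(1))h^{-2}$.

The results have limits. They concern the exchange energy alone, and a Dzyaloshinskii–Moriya term can oppose the collapse. The order $h^{-2}$ is sharp, but the dependence on $\lambda$ in (4.17) is proved only as an upper bound. Our blow-up time marks loss of resolution, while Theorem 3.2 gives the eventual loss of degree without a time bound. Finally, we establish a mechanism for the kind of artifact suggested in [10], but we do not decide whether the exact solution for the particular data of [4] stays smooth.

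## References

1. P.-A. Absil, R. Mahony and B. Andrews, *Convergence of the iterates of descent methods for analytic cost functions*, SIAM J. Optim. 16 (2005), 531–547.
2. F. Alouges, *A new finite element scheme for Landau–Lifchitz equations*, Discrete Contin. Dyn. Syst. Ser. S 1 (2008), 187–196.
3. S. Bartels, *Stability and convergence of finite-element approximation schemes for harmonic maps*, SIAM J. Numer. Anal. 43 (2005), 220–238.
4. S. Bartels, J. Ko and A. Prohl, *Numerical analysis of an explicit approximation scheme for the Landau–Lifshitz–Gilbert equation*, Math. Comp. 77 (2008), 773–788.
5. S. Bartels and A. Prohl, *Convergence of an implicit finite element method for the Landau–Lifshitz–Gilbert equation*, SIAM J. Numer. Anal. 44 (2006), 1405–1419.
6. A. A. Belavin and A. M. Polyakov, *Metastable states of two-dimensional isotropic ferromagnets*, JETP Lett. 22 (1975), 245–248.
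7. L. Cai, E. M. Chudnovsky and D. A. Garanin, *Collapse of skyrmions in 2d ferro- and antiferromagnets*, arXiv:1204.4848.
8. Y. Cai and X. Yang, *Unconditional optimal error estimates and energy stability for a linearly implicit mass-lumped projection finite element method for the harmonic map flow*, arXiv:2607.02179.
9. A. Derras-Chouk, E. M. Chudnovsky and D. A. Garanin, *Dynamics of the collapse of a ferromagnetic skyrmion in a centrosymmetric lattice*, arXiv:2203.05342.
10. W. Dörfler and S. Karch, *Residual-based adaptivity for the Landau–Lifshitz–Gilbert equation*, arXiv:2612.07550.
11. Q. Du, S. Liu and J. Yang, *Semi-implicit projection schemes for manifold constraint gradient flows*, J. Sci. Comput. 103 (2025), 92.
12. J. Hörter, T. Lamm and M. Micallef, *Rigidity of ε-harmonic maps of low degree*, arXiv:2112.11836.
13. Q. Huang, B. Li, X. Li, C. Wang and J. Yang, *A linear mass-lumped finite element method for the Landau–Lifshitz–Gilbert equation: unconditional energy dissipation and length preservation*, arXiv:2608.26687.
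14. T. Lamm, A. Malchiodi and M. Micallef, *Limits of α-harmonic maps*, arXiv:1508.00976.
15. J. D. Lee, I. Panageas, G. Piliouras, M. Simchowitz, M. I. Jordan and B. Recht, *First-order methods almost always avoid strict saddle points*, Math. Program. 176 (2019), 311–337.
16. B. Li, X. Li, C. Wang and J. Yang, *Stability and error analysis of fully discrete original energy-dissipative and length-preserving scheme for the Landau–Lifshitz–Gilbert equation*, arXiv:2602.07571.
17. A. Malchiodi, M. Rupflin and B. Sharp, *Łojasiewicz inequalities near simple bubble trees*, Amer. J. Math. 146 (2024).
18. J. Markdahl, J. Thunberg and J. Gonçalves, *Almost global consensus on the n-sphere*, arXiv:1609.04885.
19. J. M. Speight, *Lump dynamics in the CP¹ model on the torus*, Comm. Math. Phys. 194 (1998), 513–539.
20. J. M. Speight, *The adiabatic limit of wave map flow on a two torus*, Trans. Amer. Math. Soc. 367 (2015).
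21. J. Thunberg and G. Sidorenko, *Projection-based discrete-time consensus on the unit sphere*, arXiv:2601.11439.
22. P. M. Topping, *Rigidity in the harmonic map heat flow*, J. Differential Geom. 45 (1997), 593–610.
23. R. S. Ward, *Stable topological skyrmions on the 2D lattice*, Lett. Math. Phys. 35 (1995), 385–393.
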